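\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\sn}{sn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\qf}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
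\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Rational spinor groups over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a quadratic form of dimension $n$ over a number field $k$. We prove that the variety $\Spin(f)$ is $k$-rational if $n-1$ is a sum of at most three powers of $2$. If $k$ has at most two real places, we prove that it is $k$-rational whenever $4\nmid n$ or $\det f$ is a square. In particular, the absolutely simple groups of type $B_\ell$ are rational over every number field when $\ell\le 14$, and over every quadratic field for all $\ell$. The rationality of all spinor groups over all number fields remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{What is known}
Consider a nondegenerate quadratic form $f$ of dimension $n\ge3$ over a field $k$ of characteristic zero. The Cayley transform shows that the variety $\SO(f)$ is $k$-rational. Its double cover $\Spin(f)$ is a $k$-form of a rational variety, and one may ask which of these forms are rational over $k$.

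Platonov found the first nonrational examples, and showed that $\Spin(f)$ is rational if $f$ is isotropic; see \cite{Pla81}. Chernousov and Merkurjev \cite{CM01} later computed the group of $R$-equivalence classes of $\Spin(f)$ and obtained nonrational examples in every dimension $n\ge6$.

The known results over arithmetic fields are positive. Platonov and Chernousov \cite{PC80} proved that $\Spin(f)$ is rational when $f$ is a sum of squares, which settles the case of the real numbers. Chernousov \cite{Che81} proved that all spinor groups over $\Q$ are rational. We refer to \cite[Section 7.3]{PR94} for an account of these works. Over any field, Merkurjev proved that $\Spin(f)$ is rational if $f$ contains a Pfister neighbour of codimension at most $2$; see \cite{Mer98,CM01}.

As far as we know, the question whether $\Spin(f)$ is rational over every number field is open, and for fields with several real places nothing is known beyond the consequences of Merkurjev's criterion. The difficulty is that $f$ can be definite at one real place, hence anisotropic, and have an arbitrary signature at the others. Take for instance
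\[
f=11\qf{1}\perp3\qf{\sqrt2}\qquad\text{over }\Q(\sqrt2).
\]
At the second real place, a subform of dimension at least $12$ is indefinite and has positive index at least $9$. It is therefore not a Pfister neighbour, and the criterion does not apply.

\subsection{What we do}
We answer the question positively for infinitely many dimensions over all number fields, and for all dimensions not divisible by $4$ over fields with two real places. We do not answer it in general.

The function field of $\Spin(f)$ is determined by the pair formed by $\SO(f)$ and the spinor norm of its generic point, viewed as a Galois cohomology class with values in $\mu_2$. We study such pairs up to birational equivalence. Removing one variable from $f$ splits off a factor given by a single quadratic form, and two such factors can be combined into a quadric bundle. These two observations underlie the results of Platonov, Chernousov and Merkurjev recalled above. Our task is to dispose of all the other factors.

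Two forms that become isotropic over the same fields have the same spinor norms, so their pairs agree after multiplication by affine spaces (compare \cite{Mer96,CM01}). We show that these extra variables can be cancelled in the presence of a large Pfister subform (Section \ref{sec:marked}). Over a number field, this allows us to replace $f$ by a better form at each stage, so that one factor is enough for each nonzero binary digit of $n-1$ (Section \ref{sec:digits}). If $f$ has only one indefinite signature, Pfister's theorem on products of sums of squares reduces the number of factors further (Section \ref{sec:uniform}).

\subsection{Statement of our main results}
In this subsection, $k$ is a number field and $f$ is a nondegenerate quadratic form over $k$ of dimension $n\ge3$. Our first result makes no assumption on the field or on the signatures.

\begin{theorem}[see Section \ref{sec:proofs} for the proof]\label{th:digits}
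If $n-1$ is a sum of at most three powers of $2$, then $\Spin(f)$ is $k$-rational.
\end{theorem}

For a real place $v$, we denote by $(p_v,q_v)$ the positive and negative indices of $f$ at $v$. We call $f$ \emph{uniform} if $|p_v-q_v|$ takes the same value at all real places where $f$ is indefinite.

\begin{theorem}[see Section \ref{sec:proofs} for the proof]\label{th:uniform}
Assume that $f$ is uniform, or that $k$ has at most two real places. If $4\nmid n$, or if $\det f$ is a square, then $\Spin(f)$ is $k$-rational.
\end{theorem}

\begin{corollary}[see Section \ref{sec:proofs} for the proof]\label{cor:main}\leavevmode
\begin{enumerate}[(i)]
\item If $n\le23$, then $\Spin(f)$ is $k$-rational, except possibly when $n=16$ and $\det f$ is not a square.
\item An absolutely simple $k$-group of type $B_\ell$ is $k$-rational if $\ell\le14$, or if $k$ has at most two real places.
\end{enumerate}
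\end{corollary}

In every dimension, we reduce the question of stable rationality to one hypersurface, of degree at most $2\log_2 n$.

\begin{theorem}[see Section \ref{sec:proofs} for the proof]\label{th:model}
Assume that $f$ is anisotropic, and write $n-1=2^{e_0}+\dots+2^{e_s}$ with $e_0>\dots>e_s\ge0$. Then $\Spin(f)$ is stably birational over $k$ to an affine hypersurface
\[
\pi(y)\,\chi_1(x_1)\cdots\chi_s(x_s)=1.
\]
Here $\pi$ is a Pfister form of dimension $2^{e_0+1}$, the form $\chi_i$ has dimension $1+2^{e_0}+\dots+2^{e_i}$, and $\pi,\chi_1,\dots,\chi_s$ have a common subform of dimension $2^{e_0}+1$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Rationality is preserved by field extensions. Hence, for the forms in Theorems \ref{th:digits} and \ref{th:uniform}, $R$-equivalence on $\Spin(f)(F)$ is trivial for every field $F\supseteq k$.
\item The smallest case that we leave open is $n=16$ with nonsquare determinant. There $s=3$, and we do not know whether the hypersurface of Theorem \ref{th:model} is always stably rational.
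\end{itemize}
\end{remark}

\section{Preliminaries}

\subsection{Notation}
All fields have characteristic zero, varieties are geometrically integral, and quadratic forms are nondegenerate. The base field $k$ is arbitrary unless it is declared to be a number field, and $F$ denotes an extension of $k$. Our reference for quadratic forms is \cite{Lam05}.

We use the same letter for a form and its underlying space, and write $g\subseteq f$ if $g$ is isometric to a subform of $f$. The form $m\qf{a}$ is the orthogonal sum of $m$ copies of $\qf{a}$. We denote by $D_F(f)$ the set of nonzero values of $f$ over $F$. It equals $F^*$ if $f_F$ is isotropic.

For an anisotropic vector $x$, let $r_x$ be the reflection along $x$. An element $u\in\SO(f)(F)$ is a product $r_{x_1}\cdots r_{x_{2j}}$, and its \emph{spinor norm} is $\sn(u)=\prod f(x_i)\in F^*/F^{*2}$. This is the class in $H^1(F,\mu_2)$ of the fibre of $\Spin(f)\to\SO(f)$ over $u$. Let $\Sn_F(f)\subseteq F^*$ be the group generated by the products of two elements of $D_F(f)$. It contains $F^{*2}$, and $\Sn_F(f)/F^{*2}$ is the image of $\sn$.

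A \emph{Pfister form} is a tensor product, possibly empty, of forms $\qf{1,a}$. An isotropic Pfister form is hyperbolic. If $\pi$ is a Pfister form, then $D_F(\pi)$ is the group of similarity factors of $\pi_F$, so $\Sn_F(\pi)=D_F(\pi)$. A \emph{neighbour} of $\pi$ is a form $g$ similar to a subform of $\pi$ with $2\dim g>\dim\pi$. In this case $cg\subseteq\pi$ for every $c\in D_k(g)$.

We will use twice the following fact \cite[Chapter VII, Theorem 3.1]{Lam05}: if an anisotropic form over $F$ becomes isotropic over $F(\sqrt d)$, then it has a subform similar to $\qf{1,-d}$.

\subsection{Forms with the same spinor norms}
Two forms $f,f'$ over $k$ are \emph{isotropy equivalent}, written $f\sim f'$, if they are isotropic over the same extensions of $k$. The next two lemmas are standard.

\begin{lemma}\label{lem:sn}
If $f\sim f'$, then $\Sn_F(f)=\Sn_F(f')$ for all $F$.
\end{lemma}

\begin{proof}
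We may assume that both forms are anisotropic over $F$. Let $x,y\in f_F$ be linearly independent. They span a plane similar to some $\qf{1,-d}$, and $f(x)f(y)\in D_F(\qf{1,-d})$. The form $f'$ is isotropic over $F(\sqrt d)$, so $f'_F$ contains $c\qf{1,-d}$ for some $c\in F^*$. Then $c$ and $cf(x)f(y)$ lie in $D_F(f')$. This gives $\Sn_F(f)\subseteq\Sn_F(f')$, and we conclude by symmetry.
\end{proof}

\begin{lemma}\label{lem:multiple}
Let $\Phi=\tau\otimes\phi$, where $\tau$ is a Pfister form and $\dim\phi\ge2$. Every subform of $\Phi$ of codimension less than $\dim\tau$ is isotropy equivalent to $\Phi$.
\end{lemma}

\begin{proof}
It suffices to show that if $\Phi_F$ is isotropic, then its Witt index is at least $\dim\tau$. This is clear if $\tau_F$ is hyperbolic. Otherwise, write $\phi=\qf{a_1,\dots,a_j}$ and choose a nontrivial relation $\sum a_i\tau(x_i)=0$. Put $b_i=a_i\tau(x_i)$ if $x_i\ne0$, and $b_i=a_i$ if $x_i=0$. Then $\Phi_F\cong\tau\otimes\qf{b_1,\dots,b_j}$, and the second factor is isotropic.
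\end{proof}

In particular, $\Sn_F(g)=D_F(\pi)$ for every neighbour $g$ of $\pi$.

\begin{lemma}\label{lem:pfister}
Let $M\ge P\ge Q\ge1$ be integers, with $M$ a power of $2$. There is an integer $N$ with $P\le N\le M$ such that $P\qf1\perp Q\qf a\sim N\qf1\perp\qf a$ for all $a\in k^*$.
\end{lemma}

\begin{proof}
Let $N=P\circ Q$ be the Hopf--Stiefel number, which satisfies $P\le N\le M$. By a theorem of Pfister (\cite{Pfi65}, see also \cite[Chapter 14]{Sha00}), every field $F$ satisfies
\[
D_F(P\qf1)\cdot D_F(Q\qf1)=D_F(N\qf1).
\]
Each of the two forms in the statement is isotropic over $F$ exactly when $-a$ belongs to this set.
\end{proof}

\subsection{Subforms over number fields}
In this subsection $k$ is a number field. By the Hasse--Minkowski theorem, $g\subseteq f$ if and only if this holds over every completion of $k$ \cite[66:3]{OM73}. At a finite place it holds as soon as $\dim f\ge\dim g+3$ \cite[63:21]{OM73}. Hence:
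\begin{equation}\label{eq:hasse}
\text{if $\dim f\ge\dim g+3$ and $g_v\subseteq f_v$ at all real places $v$, then $g\subseteq f$.}
\end{equation}
By weak approximation, the signs of an element of $k^*$, and thus the signatures of a diagonal form, can be prescribed freely.

\begin{lemma}\label{lem:round}
Let $t\ge4$ be a power of $2$, and let $f$ have dimension $n\equiv1\pmod t$. At every real place $v$ we have $\lceil p_v/t\rceil+\lceil q_v/t\rceil=(n+t-1)/t$. If $\phi$ is any form of dimension $(n+t-1)/t$ with indices $(\lceil p_v/t\rceil,\lceil q_v/t\rceil)$ at each real place $v$, then $f$ is a subform of $t\qf1\otimes\phi$ of codimension $t-1$.
\end{lemma}

\begin{proof}
The integer $t\lceil p_v/t\rceil+t\lceil q_v/t\rceil-n$ lies between $0$ and $2t-2$ and is congruent to $-1$ modulo $t$, so it equals $t-1$. Since $t-1\ge3$, we can apply \eqref{eq:hasse}.
\end{proof}

\begin{corollary}\label{cor:neighbour}
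Every form of dimension $2^e+1$ over $k$, with $e\ge1$, is a Pfister neighbour.
\end{corollary}

\begin{proof}
This holds for ternary forms over any field. For $e\ge2$, apply Lemma \ref{lem:round} with $t=2^e$. The form $\phi$ is then binary.
\end{proof}

\begin{lemma}\label{lem:subform}
Let $m\ge8$ be a power of $2$. Every form $g$ over $k$ with $\dim g\ge3m/2$ has a subform similar to a Pfister form of dimension $m$.
\end{lemma}

\begin{proof}
Put $t=m/2$. The indices of $g$ at a real place satisfy $\lfloor p_v/t\rfloor+\lfloor q_v/t\rfloor\ge2$. We can therefore choose $a,b\in k^*$ such that $t\qf1\otimes\qf{a,b}$ embeds in $g$ at all real places. The codimension is at least $4$, so \eqref{eq:hasse} applies.
\end{proof}

\begin{lemma}\label{lem:binary}
Let $f$ be anisotropic of dimension $n$. Assume that $n$ is odd, or that $4\mid n$ and $\det f$ is a square. Then $f\cong(\qf{1,-d}\otimes\phi)\perp f'$, where $d$ is negative at all real places and $\dim f'\le1$.
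\end{lemma}

\begin{proof}
There are only finitely many finite places where the anisotropic part of $f$ has dimension greater than $1$. At such a place, it is a neighbour of the norm form of the quaternion division algebra, and this algebra is split by every quadratic extension of the local field. Choose a nonsquare $d\in k^*$ that is a nonsquare at these places and negative at all real places. Over each completion of $k(\sqrt d)$, the anisotropic part of $f$ has dimension at most $1$. The same then holds over $k(\sqrt d)$. We conclude by splitting off subforms similar to $\qf{1,-d}$ one after the other.
\end{proof}

\section{Birational geometry of the spinor norm}\label{sec:marked}

\subsection{Marked varieties}

\begin{definition}
A \emph{marked variety} is a pair $\bX=(X,\theta)$, where $X$ is a $k$-variety and $\theta\in k(X)^*/k(X)^{*2}$. We write $\bX\simeq\bX'$ if there is a birational map $X\dashrightarrow X'$ matching the markings. The \emph{product} of two marked varieties is $(X\times X',\theta\theta')$. The \emph{cover} of $\bX$ is any variety with function field $k(X)(\sqrt\theta)$.
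\end{definition}

We only take covers when $\theta$ is not a square over $\overline k$. We use three kinds of marked varieties:
\begin{itemize}
\item $\bA^j=(\A^j,1)$, written $\bA^*$ when the value of $j\ge0$ does not matter;
\item $\bP(f)$, the projective space $\p(f)$ marked by $f(x)/l(x)^2$, where $l$ is any nonzero linear form;
\item $\bS(f)$, the variety $\SO(f)$ marked by the spinor norm of its generic point.
\end{itemize}
The cover of $\bS(f)$ is $\Spin(f)$, and $\bS(f)$ does not change when $f$ is scaled.

We say that $\bX=(X,\theta)$ \emph{absorbs} $\lambda\in F^*$ if $(X_F,\lambda\theta)\simeq(X_F,\theta)$ over $F$. Left translations show that $\bS(f)$ absorbs every element of $\Sn_F(f)$. If $\pi$ is a Pfister form, similitudes show that $\bP(\pi)$ absorbs every element of $D_F(\pi)$. Taking $F=k(X')$ in the definition, we get
\begin{equation}\label{eq:absorb}
\bX\times(X',\theta')\simeq\bX\times\bA^{\dim X'}\quad\text{if $X'$ is rational and $\bX$ absorbs $\theta'$.}
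\end{equation}

\begin{lemma}\label{lem:flag}
Let $g\subseteq f$ be a nonzero subform of codimension $1$, and let $c\in D_k(f)$. Then $\bS(f)\simeq\bS(g)\times\bP(cf)$.
\end{lemma}

\begin{proof}
Write $f=g\perp ke$ and $b=f(e)$, and consider the map
\begin{equation}\label{eq:flag}
\p(f)\times\SO(g)\dashrightarrow\SO(f),\qquad([x],w)\longmapsto r_xr_ew.
\end{equation}
For a general $u\in\SO(f)$, the vector $x=e+u(e)$ is anisotropic and $r_xr_e(e)=u(e)$. Hence $u=r_xr_ew$ with $w\in\SO(g)$. Conversely, if $u=r_xr_ew$ with $x$ general, then $e+u(e)=e-r_x(e)$ is a nonzero multiple of $x$. So \eqref{eq:flag} is birational. As $\sn(r_xr_ew)=bf(x)\sn(w)$, the lemma holds for $c=b$. The general case follows because $\bS(f)$ absorbs $bc$.
\end{proof}

\begin{corollary}\label{cor:shrink}
If $0\ne g\subseteq f$ and $g\sim f$, then $\bS(f)\simeq\bS(g)\times\bA^*$.
\end{corollary}

\begin{proof}
Iterating Lemma \ref{lem:flag} gives $\bS(f)\simeq\bS(g)\times(X,\theta)$, with $X$ a product of projective spaces and $\theta\in\Sn_{k(X)}(f)$. Now apply Lemma \ref{lem:sn} and \eqref{eq:absorb}.
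\end{proof}

\subsection{Quadric bundles}
The argument of this subsection is the one behind Merkurjev's criterion. We need it for marked varieties.

\begin{lemma}\label{lem:quadric}
Let $\bX=(X,\theta)$, let $\chi,\chi'$ be nonzero forms with $\dim\chi+\dim\chi'\ge3$, and let $Z$ be the cover of $\bX\times\bP(\chi)\times\bP(\chi')$.
\begin{enumerate}[(a)]
\item If $\chi\perp-\theta\chi'$ is isotropic over $k(X)$, then $k(Z)$ is purely transcendental over $k(X)$.
\item This is the case if there are a Pfister form $\pi$ with $\theta\in D_{k(X)}(\pi)$ and subforms $g,g'\subseteq\pi$ with $g\subseteq\chi$, $g'\subseteq\chi'$ and $\dim g+\dim g'>\dim\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $k(X)$, the projection of the quadric $\chi(x)=\theta\chi'(x')$ to $\p(\chi)\times\p(\chi')$ has degree $2$, and it adjoins a square root of $\theta\chi(x)\chi'(x')$. So $k(Z)$ is the function field of this smooth quadric, which gives (a). In (b), the form $\pi\perp-\theta\pi$ is hyperbolic. Its subform $g\perp-\theta g'$ has more than half its dimension, and is therefore isotropic.
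\end{proof}

Lemma \ref{lem:flag} and Lemma \ref{lem:quadric}(a), with $\chi=cf$ and $\chi'=\qf1$, recover the rationality of $\Spin(f)$ for isotropic $f$.

\begin{proposition}\label{prop:two}
Let $g$ be a Pfister neighbour of dimension at least $3$, and let $c\in D_k(g)$. Let $\chi_1,\dots,\chi_s$ be forms containing $g$, with $0\le s\le2$. Then the cover of $\bS(g)\times\prod_{i=1}^s\bP(c\chi_i)$ is rational.
\end{proposition}

\begin{proof}
Let $g$ be a neighbour of $\pi$, so that $cg\subseteq\pi$. The spinor norms of every subform of $g$ are values of $\pi$, and special orthogonal groups are rational. If $s=2$, we apply Lemma \ref{lem:quadric}(b) with $\bX=\bS(g)$.

For $s\le1$, choose subforms $g''\subseteq g'\subseteq g$ of codimensions $2$ and $1$, with $c\in D_k(g')$. By Lemma \ref{lem:flag},
\[
\bS(g)\simeq\bS(g')\times\bP(cg)\simeq\bS(g'')\times\bP(cg')\times\bP(cg).
\]
We apply Lemma \ref{lem:quadric}(b) with $\bX=\bS(g')$ if $s=1$, and with $\bX=\bS(g'')$ if $s=0$. In the last case we use that $\dim g+\dim g'>\dim\pi$.
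\end{proof}

\subsection{Cancellation of extra variables}
Let $\rho$ be a Pfister form of dimension $m\ge2$, and let $W\subseteq f$ be a subspace on which $f$ is similar to $\rho$. Put $B=\SO(f)/\SO(W)$.

Choose a complete flag of nondegenerate subspaces from $W$ to $f$. Composing the maps \eqref{eq:flag}, we obtain a product $X$ of projective spaces and a map $\sigma\colon X\dashrightarrow\SO(f)$ such that $(x,w)\mapsto\sigma(x)w$ is birational from $X\times\SO(W)$ to $\SO(f)$. Thus $B$ is birational to $X$, and $\sigma$ is a rational section of $\SO(f)\to B$. We define
\[
\bY(f,W)=(B,\sn(\sigma))\times\bP(\rho).
\]
Its underlying variety is rational and its marking is a spinor norm of $f$. The next lemma says that it behaves like $\bS(f)$, although its dimension is much smaller.

\begin{lemma}\label{lem:Y}\leavevmode
\begin{enumerate}[(a)]
\item Up to $\simeq$, the marked variety $\bY(f,W)$ does not depend on the rational section $\sigma$.
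\item It absorbs every element of $\Sn_F(f)$.
\item We have $\bS(f)\simeq\bY(f,W)\times\bA^{\binom{m-1}2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two rational sections defined over $F$ differ by an element of $\SO(W)(F(B))$. Its spinor norm lies in $D_{F(B)}(\rho)$ and is absorbed by $\bP(\rho)$. So (a) holds over every extension $F$.

(b) Let $u\in\SO(f)(F)$ have spinor norm $\lambda$. Then $\sigma'(x)=u\,\sigma(u^{-1}x)$ is a rational section over $F$, and the automorphism $x\mapsto u^{-1}x$ of $B_F$ gives $(B_F,\sn(\sigma'))\simeq(B_F,\lambda\sn(\sigma))$. Now use (a).

(c) We have $\bS(f)\simeq(B,\sn(\sigma))\times\bS(\rho)$. Write $\rho=\rho'\perp\qf1$. By Lemma \ref{lem:flag} and \eqref{eq:absorb},
\[
\bS(\rho)\simeq\bP(\rho)\times\bS(\rho')\simeq\bP(\rho)\times\bA^{\binom{m-1}2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:exchange}
Let $f^+$ be a form of dimension $n+1$, and let $f,f'\subseteq f^+$ be nondegenerate hyperplanes with $f\sim f^+\sim f'$. Assume that $f\cap f'$ contains a subspace $W$ similar to a Pfister form of dimension $m$, with $\binom{m-1}2\ge n$. Then $\bS(f)\simeq\bS(f')$.
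\end{proposition}

\begin{proof}
Using a flag that passes through $f$, we get $\bY(f^+,W)\simeq\bY(f,W)\times\bP(bf^+)$ for some $b\in D_k(f^+)$. The marking of $\bP(bf^+)$ is a spinor norm of $f^+$, hence of $f$ by Lemma \ref{lem:sn}. Lemma \ref{lem:Y}(b) and \eqref{eq:absorb} give $\bY(f^+,W)\simeq\bY(f,W)\times\bA^n$. The same holds for $f'$, so Lemma \ref{lem:Y}(a) yields
\[
\bY(f,W)\times\bA^n\simeq\bY(f',W)\times\bA^n.
\]
Multiply both sides by $\bA^{\binom{m-1}2-n}$ and apply Lemma \ref{lem:Y}(c).
\end{proof}

\section{Forms with arbitrary signatures}\label{sec:digits}
In this section $k$ is a number field. We show that removing the lowest nonzero binary digit of $n-1$ costs a single quadratic factor.

\begin{lemma}\label{lem:move}
Let $n\ge13$ with $n\equiv1\pmod4$. Let $\Phi$ be an anisotropic form over $k$ that is isotropy equivalent to all its subforms of dimension at least $n$. Then $\bS(f)\simeq\bS(f')$ for any two subspaces $f,f'\subseteq\Phi$ of dimension $n$.
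\end{lemma}

\begin{proof}
All subspaces of $\Phi$ are nondegenerate. Any two subspaces of dimension $n$ are joined by a finite chain in which consecutive members meet in dimension $n-1$. So we may assume that $\dim(f\cap f')=n-1$.

Let $m$ be the largest power of $2$ with $3m/2\le n-1$. Then $m\ge8$ and $n-1<3m$. Both $n-1$ and $3m$ are multiples of $4$, so
\[
n\le3(m-1)\le\binom{m-1}2.
\]
By Lemma \ref{lem:subform}, $f\cap f'$ contains a subspace similar to a Pfister form of dimension $m$. We conclude by Proposition \ref{prop:exchange} with $f^+=f+f'$.
\end{proof}

\begin{proposition}\label{prop:digit}
Let $f$ be anisotropic of dimension $n$, and let $t$ be the largest power of $2$ dividing $n-1$. Assume that $n-1>t$. Then there are a form $\chi$ of dimension $n$ and a common subform $f^-$ of $f$ and $\chi$, of dimension $n-t$, such that
\[
\bS(f)\simeq\bS(f^-)\times\bP(c\chi)\times\bA^*\qquad\text{for all }c\in D_k(\chi).
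\]
\end{proposition}

\begin{proof}
We first find forms $\psi$, $\chi=\psi\perp\qf b$ and $f^-$ with the following properties: $\psi$ has dimension $n-1$ and is a multiple of a Pfister form of dimension $t$; we have $\bS(f)\simeq\bS(\chi)$; and $f^-$ is a common subform of $f$ and $\psi$ of dimension $n-t$.

If $t\le2$, take $\chi=f$. The required decomposition is trivial for $t=1$ and is given by Lemma \ref{lem:binary} for $t=2$. Take for $f^-$ any subform of $\psi$ of dimension $n-t$.

If $t\ge4$, then $n\ge3t+1\ge13$. By Lemma \ref{lem:round}, $f$ is a subspace of codimension $t-1$ in a form
\[
\Phi=\psi\perp t\qf b,\qquad\psi=t\qf1\otimes\phi.
\]
By Lemma \ref{lem:multiple}, $\Phi$ is isotropy equivalent to all its subforms of dimension at least $n$. In particular it is anisotropic. Put $\chi=\psi\perp\qf b\subseteq\Phi$. Lemma \ref{lem:move} gives $\bS(f)\simeq\bS(\chi)$. Since $\psi$ has codimension $t$ in $\Phi$, we can choose $f^-$ inside $f\cap\psi$.

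In all cases $f^-$ has codimension $t-1$ in $\psi$, and $\dim\psi\ge3t$. So $f^-\sim\psi$ by Lemma \ref{lem:multiple}. Lemma \ref{lem:flag} and Corollary \ref{cor:shrink} now give
\[
\bS(f)\simeq\bS(\chi)\simeq\bS(\psi)\times\bP(c\chi)\simeq\bS(f^-)\times\bP(c\chi)\times\bA^*.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:digits}
Let $f$ be anisotropic of dimension $n\ge3$, and write $n-1=2^{e_0}+\dots+2^{e_s}$ with $e_0>\dots>e_s$. There are a Pfister neighbour $g$ of dimension $2^{e_0}+1$ and forms $\chi_i\supseteq g$ of dimensions $1+2^{e_0}+\dots+2^{e_i}$, for $1\le i\le s$, such that
\[
\bS(f)\simeq\bS(g)\times\prod_{i=1}^s\bP(c\chi_i)\times\bA^*\qquad\text{for all }c\in D_k(g).
\]
\end{corollary}

\begin{proof}
Applying Proposition \ref{prop:digit} $s$ times, we obtain subforms $f=f_s\supseteq\dots\supseteq f_0$ and forms $\chi_i\supseteq f_{i-1}$. Put $g=f_0$. It is contained in every $\chi_i$, and it is a Pfister neighbour by Corollary \ref{cor:neighbour}.
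\end{proof}

\section{Forms with one indefinite signature}\label{sec:uniform}
For uniform forms we treat all the digits of $n-1$, except the two lowest ones, at the same time. The first proposition holds over any field.

\begin{proposition}\label{prop:squares}
Let $m\ge16$ be a power of $2$, let $m<N\le2m$, and let $a\in k^*$. Let $h$ be a form with $m\qf1\subseteq h$ and $h\sim N\qf1\perp\qf a$, and let $\chi$ be a form containing $h$. Then the covers of $\bS(h)$ and of $\bS(h)\times\bP(\chi)$ are rational.
\end{proposition}

\begin{proof}
Put $h'=N\qf1\perp\qf a$ and $\pi=2m\qf1$. We claim that for all $F$,
\begin{equation}\label{eq:sn}
\Sn_F(h)=\Sn_F(h')=D_F(\pi)\,D_F(h').
\end{equation}
The first equality is Lemma \ref{lem:sn}. For the second one we may assume that $h'_F$ is anisotropic. The inclusion $\supseteq$ holds because $h'$ represents $1$ and contains the neighbour $N\qf1$ of $\pi$. For the converse, let $e$ be the last basis vector of $h'$. Every $u\in\SO(h')(F)$ can be written as $r_xr_ew$ with $w\in\SO(N\qf1)(F)$: take $x=e+u(e)$ if this vector is nonzero, and any nonzero $x\perp e$ otherwise. Hence $\Sn_F(h')\subseteq aD_F(\pi)D_F(h')$. Since $a$ belongs to the group $\Sn_F(h')$, the claim follows.

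Set $(Y,\theta_Y)=\bY(h,m\qf1)$ and $\bU=(U,\theta_U)=\bP(\pi)\times\bP(h')$. Since $m\ge16$, we have
\begin{equation}\label{eq:dim}
\delta:=\dim U=2m-1+N\le4m-1\le\binom{m-1}2.
\end{equation}
Let $\widetilde Y$ be the cover of $(Y,\theta_Y)$, and let $Z$ be the cover of $(Y,\theta_Y)\times\bU$. The classes $\theta_Y$ and $\theta_U$ agree on $Z$. We describe $Z$ through its two projections.
\begin{itemize}
\item As $\theta_Y\in\Sn_{k(Y)}(h)$, the form $\pi\perp-\theta_Yh'$ is isotropic by \eqref{eq:sn}. By Lemma \ref{lem:quadric}(a), $Z$ is birational over $Y$ to $Y\times\A^\delta$.
\item As $\theta_U\in\Sn_{k(U)}(h)$ by \eqref{eq:sn}, Lemma \ref{lem:Y}(b) shows that $Z$ is birational over $U$ to $U\times\widetilde Y$.
\end{itemize}
Therefore $(Y,\theta_Y)\times\bA^\delta\simeq\bU\times(\widetilde Y,1)$. Comparing the underlying varieties, we see that $\widetilde Y\times\A^\delta$ is rational. By Lemma \ref{lem:Y}(c) and \eqref{eq:dim}, we also get
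\[
\bS(h)\simeq\bU\times(\widetilde Y,1)\times\bA^*.
\]

Each of the two covers in the statement is thus birational to the product of $C\times\widetilde Y$ with an affine space, where $C$ is the cover of $\bU$ or of $\bU\times\bP(\chi)$. In the first case $C$ is rational because $\pi\perp-h'$ is isotropic. In the second case it is rational by Lemma \ref{lem:quadric}(b), applied to $\bX=\bP(\pi)$ and to the subforms $N\qf1\subseteq h'$ and $m\qf1\subseteq\chi$. In both cases $\dim C\ge\delta$, so $C\times\widetilde Y$ is rational.
\end{proof}

\begin{proposition}\label{prop:uniform}
Let $k$ be a number field, and let $h$ be a uniform form with $\dim h\equiv1\pmod4$ and $\dim h\ge17$. Assume that its indices satisfy $p_v\ge q_v$ at all real places. Then the covers of $\bS(h)$ and of $\bS(h)\times\bP(\chi)$ are rational for every form $\chi\supseteq h$.
\end{proposition}

\begin{proof}
By \eqref{eq:hasse}, $h$ represents $1$. Let $(p,q)$ be the indices of $h$ at the real places where it is indefinite, and put $(p,q)=(\dim h,0)$ if there is no such place. Choose $a\in k^*$ that is negative exactly at these places. Put $P=4\lceil p/4\rceil$ and $Q=4\lceil q/4\rceil$. By Lemmas \ref{lem:round} and \ref{lem:multiple},
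\[
h\subseteq P\qf1\perp Q\qf a,\qquad\dim h=P+Q-3,\qquad h\sim P\qf1\perp Q\qf a.
\]
Let $m$ be the power of $2$ with $m<P\le2m$. As $P\ge12$, we have $4\mid m$ and $P\ge m+4$.

\textbf{Case 1.} Suppose that $Q=0$ or $P+Q>2m$. If $Q=0$, then $h$ is a neighbour of $2m\qf1$. If $P+Q>2m$, then $\dim h>2m$ and $h$ is a neighbour of $2m\qf1\otimes\qf{1,a}$. We conclude by Proposition \ref{prop:two} with $c=1$.

\textbf{Case 2.} Suppose that $Q\ge4$ and $P+Q\le2m$. Since $P+Q\ge20$, we have $m\ge16$. The positive index of $h$ is at least $P-3>m$ at every real place, and $\dim h\ge m+5$. So $m\qf1\subseteq h$ by \eqref{eq:hasse}. By Lemma \ref{lem:pfister}, $h\sim N\qf1\perp\qf a$ for some $N$ with $m<N\le2m$. We conclude by Proposition \ref{prop:squares}.
\end{proof}

\section{Proofs of our main results}\label{sec:proofs}
The isotropic case was settled after Lemma \ref{lem:quadric}, so we assume throughout this section that $f$ is anisotropic.

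\begin{proof}[Proof of Theorem \ref{th:digits}]
The hypothesis means that $s\le2$ in Corollary \ref{cor:digits}. The result follows from Proposition \ref{prop:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniform}]
By Theorem \ref{th:digits} we may assume that $n\ge16$. By the Hasse--Minkowski theorem, $f$ is definite at some real place. So $f$ is uniform if $k$ has at most two real places, and it suffices to treat uniform forms.

A uniform form of dimension at least $4$ has a uniform subform of codimension $1$. Indeed, after scaling we have $p_v\ge q_v$ at all real places. The form then represents $1$ by \eqref{eq:hasse}, and the orthogonal complement of $\qf1$ is uniform.

Suppose that $4\mid n$ and that $\det f$ is a square. By Lemmas \ref{lem:binary} and \ref{lem:multiple}, $f$ is isotropy equivalent to a uniform subform $f'$ of codimension $1$. By Corollary \ref{cor:shrink}, $\Spin(f)$ is rational if $\Spin(f')$ is. Using Theorem \ref{th:digits} again when $n=16$, we are reduced to the case where $4\nmid n$ and $n\ge17$.

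We now construct a uniform subform $h\subseteq f$ with $\dim h\equiv1\pmod4$ and $\dim h\ge17$, such that either $h=f$ or
\begin{equation}\label{eq:last}
\bS(f)\simeq\bS(h)\times\bP(cf)\times\bA^*\qquad\text{for all }c\in D_k(f).
\end{equation}
\begin{itemize}
\item If $n\equiv1\pmod4$, take $h=f$.
\item If $n\equiv2\pmod4$, take a uniform subform of codimension $1$ and use Lemma \ref{lem:flag}.
\item If $n\equiv3\pmod4$, write $f=\psi\perp\qf b$ with $\psi=\qf{1,-d}\otimes\phi$, as in Lemma \ref{lem:binary}. The indices of $\psi$ at a real place are even, so they equal $(2\lfloor p_v/2\rfloor,2\lfloor q_v/2\rfloor)$, where $(p_v,q_v)$ are those of $f$. Hence $\psi$ is uniform. Let $h\subseteq\psi$ be uniform of codimension $1$. Then $h\sim\psi$ by Lemma \ref{lem:multiple}, and \eqref{eq:last} follows from Lemma \ref{lem:flag} and Corollary \ref{cor:shrink}.
\end{itemize}
Scale $f$ so that the positive index of $h$ is at least its negative index at every real place. Then $f$ represents $1$, so we may take $c=1$ in \eqref{eq:last}. Proposition \ref{prop:uniform}, with $\chi=f$, shows that $\Spin(f)$ is rational.
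\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) The only integer at most $22$ with more than three nonzero binary digits is $15$, so Theorem \ref{th:digits} applies unless $n=16$. If $n=16$ and $\det f$ is a square, then Lemmas \ref{lem:binary} and \ref{lem:multiple} and Corollary \ref{cor:shrink} reduce the claim to dimension $15$.

(ii) Such a group is isomorphic to $\SO(f)$ or $\Spin(f)$ for a form $f$ of dimension $2\ell+1$, and $\SO(f)$ is rational. If $\ell\le14$, then $2\ell$ has at most three nonzero binary digits. The claim follows from Theorems \ref{th:digits} and \ref{th:uniform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:model}]
Take $g$, $c$ and $\chi_1,\dots,\chi_s$ as in Corollary \ref{cor:digits}, and replace $g$ and $\chi_i$ by $cg$ and $c\chi_i$. Then $g$ is a subform of the Pfister form $\pi$ of which it is a neighbour. Since $\Sn_F(g)=D_F(\pi)$ for all $F$, two applications of \eqref{eq:absorb} give
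\[
\bS(g)\times\bA^{\dim\pi-1}\simeq\bS(g)\times\bP(\pi)\simeq\bP(\pi)\times\bA^{\dim\SO(g)}.
\]
So $\Spin(f)$ is stably birational to the cover $Z$ of $\bP(\pi)\times\prod_i\bP(\chi_i)$. On the hypersurface in the statement, write $y=t_0y'$ and $x_i=t_ix_i'$, where $y'$ and the $x_i'$ have first coordinate $1$. With $z=(t_0\cdots t_s)^{-1}$, the equation becomes $z^2=\pi(y')\prod_i\chi_i(x_i')$. Hence the hypersurface is birational to $Z\times\A^s$.
\end{proof}

\end{document}
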